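\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\ip}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Colored Chaos at Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I calculate the maximal Lyapunov exponent of hot SU($N$) gauge theory at leading order in the coupling. It is of order $g^2NT\ln(1/g)$, is insensitive to the nonperturbative magnetic sector, and is not given by the plasmon damping rate. In the classical lattice theory it diverges logarithmically in the continuum limit.
\end{abstract}

More than thirty years ago, simulations showed that neighboring configurations of a classical SU($N$) lattice gauge field separate exponentially, at the rate $h\approx0.17\,g^2NT$ \cite{MT}. In his review of this work M\"uller \cite{Muller} drew two conclusions:

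\begin{enumerate}
\item The exponent $h$ has a continuum limit, a fixed multiple of $g^2T$.
\item This limit is twice the damping rate $\gamma(0)$ of a plasmon at rest.
\end{enumerate}

The first conclusion has been both questioned and defended \cite{NRR}, and the second was elaborated in \cite{BGM}. They remain the standard account \cite{review}. Newer determinations of $h$ are again numerical \cite{numerics}.

On the analytic side, Stanford \cite{Stanford} obtained the exponent of a weakly coupled scalar theory by summing ladder diagrams. He expected that a gauge theory in flat space would have no term of order $g^2N$. Such ladders describe a perturbation that is passed on in collisions, like an infection \cite{kinetic}, and they have been summed for a Fermi surface coupled to a Landau-damped abelian field in two dimensions \cite{PS}. For Yang-Mills theory the closest work is that of Skuratovsky \cite{Sk}. He solved a channel that is subleading in $1/N$, found an exponent that depends on the magnetic scale $g^2T$, and left the leading channel open.

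Here I show that the exponent can be calculated. For SU($N$) with $N_f$ massless quarks and Debye mass $m_D^2=(N/3+N_f/6)g^2T^2$, I derive an infrared finite equation that determines $h$ at leading order in $g$, including all powers of $1/\ln(1/g)$. Its solution is
\begin{equation}\label{main}
h=h_0\left[1+O(x^{-3})\right],\qquad h_0=\frac{g^2NT}{12\pi}\,x,\qquad xe^x=\frac{48\,m_D}{g^2NT},
\end{equation}
where $x\simeq\ln(1/g)$ as $g\to0$. For the classical theory on a large lattice with spacing $a\to0$ I find
\begin{equation}\label{lattice}
h\simeq c\,\frac{g^2NT}{24\pi}\,\ln\frac1{g^2NTa},\qquad 0.71<c\le1 .
\end{equation}
Thus neither of the two conclusions holds at weak coupling. The equation for $h$ is derived by resummed perturbation theory and power counting, as is usual in thermal field theory; this step is not a mathematical theorem. The error estimate in (\ref{main}) is then proved from that equation.

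Some elements of the mechanism are known. Bir\'o, Matinyan and M\"uller \cite{BMM} argued from a few-mode model that fluctuations of the hard-particle self-energy drive the chaos. The color of a hard particle is randomized at a rate of order $g^2T\ln(1/g)$ \cite{color}, whereas soft magnetic fields move slowly \cite{slow}. Comparing these two rates gives the momentum scale $g^{4/3}T$, which will act as the infrared cutoff. The same scale has recently appeared in heavy-quark spin relaxation \cite{spin}.

\section*{Chaos and Commutators}

Let $V$ be a gauge invariant operator localized near the origin at $t=0$, and let $\delta X=i[V,X]$. Since $\delta$ obeys the Leibniz rule, $\delta A$ solves the linearized field equations. With the thermal density matrix $\rho$ and the scalar product $\ip{X,Y}=\tr(\rho^{1/2}X^\dagger\rho^{1/2}Y)$, the squared distance between neighboring trajectories becomes \cite{OTOC}
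\begin{equation}\label{dist}
D^2(t)=\int d^3x\,\ip{\delta\Phi(\mathbf x,t),\delta\Phi(\mathbf x,t)}\propto e^{2ht}.
\end{equation}
Here $\Phi$ is a generic local observable, such as $\tr B^2$. The exponent usually called $\lambda_L$ is $2h$. In the quantum theory the growth stops when most particles in a volume $h^{-3}$ have been affected, so the number of $e$-foldings diverges as $g\to0$. In the classical theory the commutator becomes a Poisson bracket and the growth does not stop.

It is essential to square before averaging. Partial integration in the Gibbs measure gives
\begin{equation}\label{KMS}
\langle\{\Phi(t),V\}\rangle=T^{-1}\langle\dot\Phi(t)V\rangle ,
\end{equation}
which is bounded in $t$ by the Schwarz inequality. The averaged response therefore never grows, and $h$ must be found from the fluctuations of the response.

\section*{Chaos in the Hot Gauge Plasma}

I divide the plasma into hard particles with $p\sim T$ and a soft gauge field $A$ with $q\ll T$. The soft field is highly occupied and can be treated as a commuting field \cite{BI}. Each hard species $s$, counting helicities and antiparticles separately, has generators with $\tr T^aT^b=\tau_s\delta^{ab}$ and Casimir $C_s\le N$. Its share in Debye screening is
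\begin{equation}\label{w}
w_s(p)=\frac{g^2\tau_s\,p^2n_s(1\pm n_s)}{2\pi^2Tm_D^2},\qquad \sum_s\int_0^\infty dp\,w_s(p)=1 .
\end{equation}
A bar will denote the average with this weight. From $p^2n(1\pm n)\le T^2$ and $\sum_s\tau_s=2N+2N_f$ we have
\begin{equation}\label{wbound}
\sum_sw_s(p)\le\frac6{\pi^2T}<\frac1T .
\end{equation}

The hard particles obey a linear equation in the field $A$. The change of their color current is therefore $\delta J=\Pi\,\delta A$, where
\begin{equation}\label{Pi}
\Pi^{ab}_{\mu\nu}(y,y')=-i\theta(y^0-y'^0)\,[J^a_\mu(y),J^b_\nu(y')]+\hbox{contact term},
\end{equation}
and the currents evolve in the unperturbed field. The thermal mean of the operator $\Pi$ is the hard thermal loop, which I resum into the retarded propagator $\Delta_R$. The remainder acts as a source:
\begin{equation}\label{loop}
\delta A=\Delta_R\,\xi,\qquad \xi=(\Pi-\langle\Pi\rangle)\,\delta A .
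\end{equation}
Iterating (\ref{loop}) and averaging the square gives a ladder. Its rails are $\Delta_R$ and its rung is the variance of $\Pi$. I first sum this ladder and then estimate what it omits.

Both $J$ and $\Pi$ are one-body operators, $\hat O=\sum O_{\alpha\beta}a^\dagger_\alpha a_\beta$. By Wick's theorem the variance of such an operator in the product $\ip{\cdot,\cdot}$ is
\begin{equation}\label{Wick}
\sum_{\alpha\beta}|O_{\alpha\beta}|^2\sqrt{n_\alpha(1\pm n_\alpha)n_\beta(1\pm n_\beta)}\simeq\sum_\alpha n_\alpha(1\pm n_\alpha)(O^\dagger O)_{\alpha\alpha},
\end{equation}
because all momentum transfers are small compared with $T$. For the current, $O=gv^\mu T^ae^{i\mathbf q\cdot\mathbf x}$ with $v^\mu=(1,\mathbf v)$, this gives the thermal noise spectrum per color,
\begin{equation}\label{S0}
S_0^{\mu\nu}(\omega,\mathbf q)=Tm_D^2\int\frac{d\Omega_v}{4\pi}\,v^\mu v^\nu\,2\pi\delta(\omega-\mathbf v\cdot\mathbf q).
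\end{equation}
The component of $\mathbf q$ perpendicular to $\mathbf v$ has the same length $q_\perp=(q^2-\omega^2)^{1/2}$ for every $\mathbf v$ that contributes. I therefore look for a solution in which $\xi$ is $e^{ht}$ times a stationary noise with spectrum $u(q_\perp)S_0$. Restricting to isotropic noise loses nothing, because the ladder preserves positivity and an anisotropic noise is bounded by an isotropic one.

\medskip\noindent{\em From the current to the field.}
The factor $e^{ht}$ shifts the frequency, so $e^{-ht}\delta A$ has the spectrum
\begin{equation}\label{dA}
u(q_\perp)\,\Delta_R(\omega+ih,\mathbf q)\,S_0(\omega,\mathbf q)\,\Delta_R(\omega+ih,\mathbf q)^\dagger .
\end{equation}
A hard particle moving along $z$ feels the potential $\mathcal A=v_\mu A^\mu$. Along its path this potential decorrelates in a time $1/q_\perp\ll1/h$ and acts as white noise. The strength of the noise is the spectrum, contracted with $v_\mu v_\nu$ and integrated with $dq_z/2\pi$ at $\omega=q_z$. It is gauge independent, since the currents at both ends of $\Delta_R$ are conserved.

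For $h=0$ and $u=1$, (\ref{dA}) is the thermal correlator at spacelike momenta. The strength is then given by the sum rule of Aurenche, Gelis and Zaraket \cite{AGZ},
\begin{equation}\label{G0}
G_0(q_\perp)=T\left(\frac1{q_\perp^2}-\frac1{q_\perp^2+m_D^2}\right).
\end{equation}
The shift by $ih$ matters only where $\Delta_R$ varies on a frequency scale of order $h$. At spacelike momenta this happens for transverse fields with $\omega\ll q\ll m_D$. There $\Delta_R=(q^2-i\omega\sigma)^{-1}$ and $S_0=2T\sigma$, with $\sigma=\pi m_D^2/4q$, and
\begin{equation}\label{lorentz}
\int\frac{d\omega}{2\pi}\,\frac{2T\sigma}{(q^2+\sigma h)^2+\sigma^2\omega^2}=\frac T{q^2+\sigma h}.
\end{equation}
Hence $\delta\mathcal A$ is white noise of strength $e^{2ht}uG_h$, where
\begin{equation}\label{Gh}
G_h(q)=G_0(q)\,\frac{q^3}{q^3+q_*^3},\qquad q_*^3=\frac\pi4\,m_D^2h .
\end{equation}
Applying the last factor also to the second term of (\ref{G0}) changes the integrals below only at relative order $q_*^2/m_D^2$. Magnetic fields with $q<q_*\sim g^{4/3}T$ respond too slowly to follow the growing source. From here until the discussion of the lattice, soft momenta are two-dimensional transverse vectors and $\int_q=\int d^2q/(2\pi)^2$.

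\medskip\noindent{\em From the field to the current.}
In the unperturbed field, the color and transverse motion of a hard particle are governed by
\begin{equation}\label{H}
H(t)=\frac{\mathbf P^2}{2p}+gT^c\mathcal A^c(\mathbf r,t),
\end{equation}
where $\mathcal A$ is Gaussian white noise of strength $G_0$. The recoil term must be kept, since $m_D^2/p\sim g^2T$. Let $O^a_q(t)$ be the operator $T^ae^{i\mathbf q\cdot\mathbf r}$ evolved with (\ref{H}). For one particle, (\ref{Pi}) reads
\begin{equation}\label{dO}
\delta O^a_q(t)=-ig\int^tdt'\int_{q'}[O^a_q(t),O^b_{q'}(t')]\,\delta\mathcal A^b(\mathbf q',t').
\end{equation}
By (\ref{Wick}), the noise in $\xi$ follows from the thermal noise on replacing $O^\dagger O$ by $\delta O^\dagger\delta O$. Both operators vary slowly on the time scale $1/q$, so the factor $\delta(\omega-\mathbf v\cdot\mathbf q)$ is unchanged. The ratio of the two noises must equal $e^{2ht}u(q)$. Squaring (\ref{dO}) therefore gives
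\begin{equation}\label{BS}
u(q)=g^2\int_0^\infty dt\,e^{-2ht}\int_{q'}\overline F(\mathbf q,\mathbf q',t)\,G_h(q')\,u(q'),
\end{equation}
with
\begin{equation}\label{F}
F(\mathbf q,\mathbf q',t)=\frac{\sum_{ab}\left\langle\Tr\big|[O^a_q(t),O^b_{q'}(0)]\big|^2\right\rangle_{\mathcal A}}{\sum_a\Tr T^aT^a}.
\end{equation}
The trace runs over color and over a unit volume of transverse phase space. Since $\|XY-YX\|^2\le2\|XY\|^2+2\|YX\|^2$, we have
\begin{equation}\label{Fbound}
0\le F\le4C_s\le4N .
\end{equation}

\medskip\noindent{\em The omitted terms.}
Equation (\ref{BS}) is complete at leading order. Up to logarithms, the remaining contributions have the following sizes.

\begin{enumerate}
\item A cubic vertex, of order $gq$, couples $\delta A$ to thermal soft fields, whose mean square at the scale $q$ is $Tq$. As a rung or as a loop correction it has the relative weight $g^2q^2\cdot Tq/q^4=g^2T/q$. Hard thermal loop vertices contribute at the same order. The integral in (\ref{BS}) comes from momenta of order $q_*$ and above, so the correction is $g^2T/q_*\sim g^{2/3}$.

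\item This expansion fails for the modes with $q\sim g^2T$. As carriers of $\delta A$ they supply only the fraction $(g^2T/q_*)^3\sim g^2$ of the integral. As part of the background they cancel from $F$, as shown below. They have no faster instability of their own, since they evolve at the rate $g^4T\ln(1/g)$ \cite{slow}.

\item The kernel of (\ref{BS}) is of order one because the flight between absorption and emission lasts a time $1/h$. The contact term, interference between different particles, and corrections to the white-noise limit contain the collision time $1/q$ in its place. They are smaller by at least $h/q_*\sim g^{2/3}$. So are crossed rungs, which require the same particles to meet again. Crossed vertices on a single hard line are not suppressed, and are included in (\ref{F}).

\item Gluons with $p\sim gT$ are not described by (\ref{H}), but they carry only a fraction $O(g)$ of the weight (\ref{w}). Nor can they amplify a perturbation among themselves at order $g^2T$. At that order a plasmon is scattered or absorbed, and its decay into two plasmons is kinematically forbidden.

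\item Large-angle scattering and collinear splitting of hard particles occur at the rate $g^4T$, which rises to $g^3T$ for the emission of gluons with $p\sim gT$.
\end{enumerate}

The relative error of (\ref{BS}) is thus $O(g^{2/3})$, smaller than any power of $1/x$.

\section*{The Maximal Lyapunov Exponent}

Suppose first that the recoil term in (\ref{H}) is dropped. Then $\mathbf r$ is constant, and the evolution rotates the index of $T^a$ by an orthogonal matrix. This matrix cancels from the sum in (\ref{F}), and $f^{abc}f^{abd}=N\delta^{cd}$ gives $F=N$ in every representation. An ordinary ladder of hard propagators would keep only the two squared terms of the commutator and give $2C_s$ instead.

With $F=N$ the solution $u$ is constant, and (\ref{BS}) reduces to $h=\Gamma(h)$, where
\begin{equation}\label{Gamma}
\Gamma(h)=\frac{g^2N}2\int_qG_h(q)=\frac{g^2NT}{4\pi}\left[\ln\frac{m_D}{q_*}+O\Big(\frac{q_*^2}{m_D^2}\Big)\right]\simeq\frac{g^2NT}{12\pi}\ln\frac{4m_D}{\pi h}.
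\end{equation}
Setting $h=g^2NTx/12\pi$ gives the value $h_0$ in (\ref{main}). It remains to control the recoil.

To this end I expand $O^a_q(t)$ in the orthogonal operators $W_{k,b}=\exp(i\mathbf k\cdot\mathbf r+i\mathbf b\cdot\mathbf P)$, with color matrices $X$ as coefficients. Free motion gives $\dot{\mathbf b}=\mathbf k/p$. The field acts through
\begin{align}
[T^ce^{i\mathbf l\cdot\mathbf r},XW_{k,b}]&=\big(L_c(\mathbf l\cdot\mathbf b)X\big)\,W_{k+l,b},\nonumber\\
L_c(\theta)&=\cos(\theta/2)\,L_c^--i\sin(\theta/2)\,L_c^+,
\end{align}
where $L_c^\pm X=T^cX\pm XT^c$. The maps $L_c^+$ and $L_c^-$ are hermitian and commute. With $\hat C=\sum_c(L_c^-)^2$ we have $\sum_c(L_c^+)^2=4C_s-\hat C$. Hence $0\le\hat C\le4C_s$, and
\begin{equation}\label{LL}
\sum_cL_c^\dagger L_c=\hat C+(2C_s-\hat C)(1-\cos\theta)\le4N .
\end{equation}

The evolution is unitary in the trace norm and is driven by white noise. As in Brownian circuits \cite{Brown}, the averaged squares of the coefficients then obey a closed equation. Let $\varrho(\mathbf k,\mathbf b)$ be the normalized average of $\sum_a|X^a\rangle\langle X^a|$. Expanding one time step to second order in $\mathcal A$ gives
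\begin{equation}\label{master}
\Big(\partial_t+\frac{\mathbf k}p\cdot\partial_{\mathbf b}\Big)\varrho=g^2\int_lG_0(l)\sum_c\Big[L_c\,\varrho(\mathbf k-\mathbf l,\mathbf b)L_c^\dagger-\tfrac12\{L_c^\dagger L_c,\varrho(\mathbf k,\mathbf b)\}\Big],
\end{equation}
with $L_c=L_c(\mathbf l\cdot\mathbf b)$. Initially $\mathbf k=\mathbf q$, $\mathbf b=0$, and $\varrho$ is proportional to the projector on the span of the generators. In terms of expectation values in $\varrho$,
\begin{equation}\label{Frho}
F=\big\langle\hat C+(2C_s-\hat C)(1-\cos\mathbf q'\cdot\mathbf b)\big\rangle .
\end{equation}

Equations (\ref{BS}), (\ref{master}) and (\ref{Frho}) form a closed system. By global color invariance $\varrho$ commutes with $L_c^-$. The sum in (\ref{master}) therefore vanishes at $l=0$, which removes the logarithmic divergence of $\int_lG_0$. This is the cancellation of the magnetic background announced above. In what follows one may cut off small $l$; all bounds are independent of the cutoff.

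Equation (\ref{master}) has Lindblad form. Its solution is an average over random histories, in which $\mathbf k$ jumps by $\mathbf l$ at a rate that by (\ref{LL}) is at most $4g^2NG_0(l)$. These histories can be generated by discarding events from a Poisson process with that maximal rate, the same for all $s$ and $p$. Let $Z=q+\sum_il_i$, summed over all Poisson events up to time $t$. Since $\int_ll\,G_0(l)=Tm_D/4$,
\begin{equation}
|\mathbf b|\le tZ/p,\qquad\langle Z\rangle=q+\eta t,\qquad\eta=g^2NTm_D .
\end{equation}
Using (\ref{wbound}) and $1-\cos\theta\le\min(2,\theta^2/2)$, we obtain
\begin{equation}\label{cos}
\overline{\langle1-\cos\mathbf l\cdot\mathbf b\rangle}\le\frac1T\Big\langle\int_0^\infty dp\,\min\Big(2,\frac{l^2t^2Z^2}{2p^2}\Big)\Big\rangle=\frac{2lt}T(q+\eta t).
\end{equation}

Next let $Q$ project on the color matrices orthogonal to all generators. It commutes with $L_c^-$, and $\langle Q\rangle=0$ at $t=0$. In the equation for $\langle Q\rangle$ that follows from (\ref{master}), the terms with $\cos^2(\theta/2)$ cancel and the mixed terms are odd in $\mathbf l$. The coefficient of $\sin^2(\theta/2)$ is $\sum_cL_c^+QL_c^+-(4C_s-\hat C)Q\le4N$. Therefore
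\begin{equation}\label{Q}
\frac{d\langle Q\rangle}{dt}\le2g^2N\int_lG_0(l)\langle1-\cos\mathbf l\cdot\mathbf b\rangle,\qquad\overline{\langle Q\rangle}\le\frac{\eta t^2}{2T}(q+\eta t).
\end{equation}
The operator $\hat C-N$ vanishes on the generators and has norm at most $3N$. Equation (\ref{Frho}) thus gives $|F-N|\le3N\langle Q\rangle+2N\langle1-\cos\mathbf q'\cdot\mathbf b\rangle$. With (\ref{cos}) and (\ref{Q}),
\begin{equation}\label{key}
\left|\overline F/N-1\right|\le\frac{4t}T\,(q+\eta t)(q'+\eta t).
\end{equation}

Now let $\mu$ be the probability measure proportional to $G_h(q)\,d^2q$, and write (\ref{BS}) as
\begin{align}
u(q)&=\frac{\Gamma(h)}h\int d\mu(q')\,[1+R(\mathbf q,\mathbf q')]\,u(q'),\label{eig}\\
R&=2h\int_0^\infty dt\,e^{-2ht}\,(\overline F/N-1).\nonumber
\end{align}
By (\ref{Fbound}), $|R|\le3$. By (\ref{key}),
\begin{equation}
|R|\le\frac2{hT}\Big(q+\frac{3\eta}{2h}\Big)\Big(q'+\frac{3\eta}{2h}\Big).
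\end{equation}
Since $G_h\le G_0$, the mean of $q$ under $\mu$ is at most $\eta/8\Gamma$. For $h_0/2\le h\le2h_0$ and fixed $N_f/N$ it follows that
\begin{equation}
\epsilon\equiv\iint d\mu\,d\mu'\,|R|=O\Big(\frac{\eta^2}{Th_0^3}\Big)=O\Big(\frac{m_D^2}{g^2NT^2x^3}\Big)=O(x^{-3}).
\end{equation}
As an operator on $L^2(\mu)$, $R$ obeys $\|R\|^2\le\iint d\mu\,d\mu'\,R^2\le3\epsilon$. The constant kernel in (\ref{eig}) is the orthogonal projector on the constant function. Adding $R$ moves its eigenvalue 1 by $\iint d\mu\,d\mu'R+O(\|R\|^2)=O(\epsilon)$, and leaves the rest of the spectrum within $\|R\|$ of zero. The spectral radius of the kernel of (\ref{BS}) is therefore
\begin{equation}\label{radius}
r(h)=\frac{\Gamma(h)}h\left[1+O(x^{-3})\right].
\end{equation}

That kernel is nonnegative and decreases with $h$, so $r$ is monotonic for all $h>0$. In the interval considered $r$ is analytic, and by (\ref{radius}) it passes through 1. It does so exactly once, at $h=h_0[1+O(x^{-3})]$. No complex $h$ with a larger real part solves (\ref{BS}), since the kernel is bounded in modulus by its value at $\mathrm{Re}\,h$. This establishes (\ref{main}).

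Equation (\ref{BS}) also gives bounds that need no expansion in $1/x$. From (\ref{Fbound}), $r\le4\Gamma/h$, and hence $h\le4h_0$. At large $N$ one can say more. The singlet $X\propto1$ is fed only from the generators, through $L_c^+$, with strength $4\tau_s/d_s=O(1/N)$, where $d_s$ is the dimension of the representation. This is negligible against $N$. On the other components $\hat C/N$ tends to 1 or 2 for gluons, and equals 1 for quarks. Equation (\ref{Frho}) then gives $N\le F\le3N$, so that
\begin{equation}\label{planar}
h_0\le h\le3h_0\qquad(N\to\infty).
\end{equation}

\section*{Physics Perspectives: Continuum Limit, Damping Rates}

In the classical lattice theory the hard particles are lattice waves \cite{latHTL}. They have frequency $\omega_p^2=(4/a^2)\sum_i\sin^2(p_ia/2)$ and velocity $\mathbf v=\nabla_p\omega_p$, with $|\mathbf v|\le1$. The factor $n(1+n)$ becomes $T^2/\omega_p^2$, so the bar now denotes the average over the Brillouin zone with weight $\omega_p^{-2}$. The Debye mass is $m_D^2=2Ig^2NT/a$, where $I=0.2527$ is Watson's integral $\int d^3p\,(2\pi)^{-3}\omega_p^{-2}$ at $a=1$. The power counting holds with $g^2NTa$ as the small parameter in place of $g^2N$.

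The sum rule (\ref{G0}) is lost on the lattice, and I keep only the leading logarithm. It comes from $q_*\ll q\ll m_D$, where recoil is negligible and $F=N$. The noise ratio $u$ now depends on $\mathbf v$. For the three-vector $\mathbf q=q\mathbf n$ define, in the plane perpendicular to $\mathbf n$, the matrix
\begin{equation}
s_u^{ij}(\mathbf n)=\overline{u\,v^iv^j\,\delta(\mathbf v\cdot\mathbf n)} .
\end{equation}
The transverse field obeys $\sigma\,\delta\dot A+q^2\delta A=\xi$, with $\sigma=\pi m_D^2s_1/q$ and noise strength $2\pi Tm_D^2s_u/q$. For $q\gg q_*$ its covariance is $TY_u/q^2$, where the symmetric matrix $Y_u(\mathbf n)$ solves $s_1Y_u+Y_us_1=2s_u$. Squaring (\ref{dO}) now gives
\begin{equation}
2hu(\mathbf v)=g^2N\int\frac{d^3q}{(2\pi)^3}\,2\pi\delta(\mathbf v\cdot\mathbf q)\,\frac T{q^2}\,\mathbf v\cdot Y_u\mathbf v ,
\end{equation}
or
\begin{equation}\label{M}
hu=\frac{g^2NT}{4\pi}\ln\frac{m_D}{q_*}\;Mu,\qquad(Mu)(\mathbf v)=\int\frac{d\Omega_n}{2\pi}\,\delta(\mathbf v\cdot\mathbf n)\,\mathbf v\cdot Y_u\mathbf v .
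\end{equation}
The operator $M$ is symmetric and nonnegative, because
\begin{equation}
\overline{u'Mu}=\int\frac{d\Omega_n}{2\pi}\,\tr(s_{u'}Y_u)=\int\frac{d\Omega_n}{2\pi}\,\tr(Y_{u'}s_1Y_u).
\end{equation}
Since $\ln(m_D/q_*)\simeq\frac13\ln(m_D/h)\simeq\frac16\ln(1/g^2NTa)$, we obtain (\ref{lattice}) with $c=\|M\|$.

To bound $c$ from above, apply the Schwarz inequality to $\tr(s_uY_u)$:
\begin{equation}
[\tr(s_uY_u)]^2\le\overline{u^2v^2\delta(\mathbf v\cdot\mathbf n)}\;\tr(Y_us_1Y_u).
\end{equation}
The two traces are equal. Dividing by one of them and integrating over $\mathbf n$ gives $\overline{uMu}\le\overline{|\mathbf v|u^2}$, so $c\le1$. For the lower bound note that $Y_1=1$. Thus $M1=|\mathbf v|$ and $c^2\ge\overline{v^2}$. At $a=1$, partial integration gives
\begin{equation}
I\,\overline{v^2}=\int\frac{d^3p}{(2\pi)^3}\frac{\sum_i\sin^2p_i}{\omega_p^4}=\frac12\int\frac{d^3p}{(2\pi)^3}\frac{\sum_i\cos p_i}{\omega_p^2}=\frac{3I}2-\frac14 .
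\end{equation}
Hence $\overline{v^2}=0.511$ and $c>0.71$.

Simulations measure the growth along one trajectory, whereas (\ref{dist}) is a mean square. The two rates differ through fluctuations of the local growth rate. A volume $h^{-3}$ contains at least $(q_*/h)^3\sim(g^2NTa)^{-1}$ contributing soft modes, up to logarithms. These fluctuations are therefore suppressed by a power of the coupling, and the two rates agree at leading order on lattices much larger than $1/h$.

According to (\ref{lattice}), the classical exponent has no continuum limit. The divergence is slow, however. Reducing $a$ tenfold raises $h$ by at most $0.031\,g^2NT$, less than a fifth of the measured value. Nearly linear scaling over a limited range is thus compatible with (\ref{lattice}). I do not derive the measured coefficient $0.17$, which is beyond the accuracy of a leading logarithm.

The relation to damping rates can now be stated. For the plasmon at rest, $2\gamma(0)=6.635\,g^2NT/12\pi$ \cite{BP}. For a hard gluon, $\gamma_{\rm hard}\simeq(g^2NT/4\pi)\ln(1/g)$ \cite{color}. Therefore, as $g\to0$,
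\begin{equation}
\frac h{2\gamma(0)}\simeq\frac x{6.635}\to\infty,\qquad\frac h{\gamma_{\rm hard}}\to\frac13 .
\end{equation}
The argument for $h=2\gamma(0)$ in \cite{Muller} replaces the propagator by its thermal average, and (\ref{KMS}) shows that this step removes the growth. The factor $\frac13$ has a simple origin. All magnetic fields between $g^2T$ and $gT$ rotate the color of a hard particle. Only those above $g^{4/3}T$, one third of the logarithmic range, transmit a perturbation fast enough to add to its growth.

\section*{Conclusions and Outlook}

The weakly coupled gauge plasma is chaotic because a change in the color of one particle changes the field in which the others precess. The growth rate cuts off its own infrared divergence above the magnetic scale. For this reason the constant under the logarithm can be calculated for $h$, although it is nonperturbative for $\gamma_{\rm hard}$. During the time $1/h$ a hard particle is deflected by an angle of at most $O(g)$. At weak coupling $1/h$ is therefore a time for scrambling color, much shorter than the time needed to equilibrate momenta.

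These results are asymptotic. For pure SU(3) one has $h_0=\alpha_sTx$ with $xe^x=16/g$, so $x\approx2$ at $g=1$, and neither the recoil nor the power corrections need be small there. A numerical solution of (\ref{BS}) and (\ref{master}) would remove the first of these uncertainties. The mechanism itself can be tested in classical simulations. By (\ref{lorentz}), the soft transverse spectrum of the growing perturbation should follow the thermal law $1/q^2$ above $q_*$ and fall linearly with $q$ below it.

\end{document}
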